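\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\cont}{\mathfrak{c}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\pp}{\operatorname{pp}}
\newcommand{\claim}[1]{\par\vskip 10pt\noindent\textbf{Claim #1:}}
\newcommand{\claimproof}[1]{\par\vskip 10pt\noindent\textbf{Proof of Claim #1:}}

\begin{document}
\title[Almost disjoint families of maximal size]{Almost disjoint families of
maximal size in the Baer-Specker group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
If $2^{\aleph_0}<\aleph_{\omega^2}$, then the Baer-Specker group $\Z^\omega$ has
$2^{2^{\aleph_0}}$ pairwise almost disjoint non-free pure subgroups. Relative to
large cardinals, the bound $\aleph_{\omega^2}$ is optimal. We also find the largest
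size of such a family in each uncountable cardinality $\kappa\leq2^{\aleph_0}$: in
ZFC when $\kappa\leq\aleph_\omega$, and for all such $\kappa$ when $L$ has no
inaccessible cardinal.
\end{abstract}

\maketitle

Our main result is the following theorem, in which $\cont=2^{\aleph_0}$.

\begin{theorem}\label{main}
Let $\lambda\leq\cont$ be a regular uncountable cardinal, and assume one of the
following:
\begin{itemize}
\item[(a)] $\lambda<\aleph_{\omega^2}$ and $\cf[\lambda]^{\aleph_0}=\lambda$; this
holds if $\lambda=\aleph_n$ for some $n<\omega$, and if
$\lambda=\cont<\aleph_{\omega^2}$;
\item[(b)] $0^\#$ does not exist, and no cardinal $\leq\lambda$ is weakly
inaccessible;
\item[(c)] $2^{<\lambda}=\cont$, and there is an almost free non-free abelian group
of cardinality $\lambda$.
\end{itemize}
Then $\Z^\omega$ has non-free pure subgroups $G_\alpha$ $(\alpha<2^\lambda)$ such
that:
\begin{itemize}
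\item[(1.1)] every $G_\alpha$ is almost free of cardinality $\lambda$;
\item[(1.2)] for $\alpha\neq\beta$, every group that embeds in both $G_\alpha$ and
$G_\beta$ is free.
\end{itemize}
\end{theorem}

All groups are abelian. Here $\Z^\omega$ is the group of all sequences of integers,
and $\Z_\omega$ will denote the subgroup of sequences with finite support. A group
is $\lambda$-free if its subgroups of cardinality less than $\lambda$ are free, and
an uncountable group $G$ is almost free if it is $|G|$-free. Two groups related as
in (1.2) are \emph{almost disjoint}. We call an uncountable cardinal
\emph{incompact} if it is the cardinality of an almost free non-free group.

The number $2^\lambda$ cannot be increased, because $\Z^\omega$ has just $2^\lambda$
subsets of cardinality $\lambda$. If $\cont<\aleph_{\omega^2}$, then $\cont$ is
regular by K\"onig's theorem, so (a) gives $2^{\cont}$ almost disjoint non-free pure
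subgroups. The next theorem shows that this can fail at the very next possible value
of $\cont$. It also shows that incompactness of $\lambda$, which is plainly
necessary in Theorem \ref{main}, is not sufficient by itself.

\begin{theorem}\label{sharp}\leavevmode
\begin{itemize}
\item[(2.1)] Relative to infinitely many supercompact cardinals, it is consistent
that $\cont=\aleph_{\omega^2+1}$ and every family of pairwise almost disjoint
non-free subgroups of $\Z^\omega$ has at most $\cont$ members.
\item[(2.2)] Relative to a weakly compact cardinal, it is consistent that there is
an incompact $\lambda$ with $\lambda<\cont<2^\lambda$ such that every family of
pairwise almost disjoint non-free subgroups of $\Z^\omega$ of cardinality
$\leq\lambda$ has at most $\cont$ members.
\end{itemize}
\end{theorem}

Almost disjointness comes from Eklof, Mekler and Shelah \cite{EMS}, who constructed
families of almost free groups of maximal size under various set-theoretic
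hypotheses. The closest earlier result inside $\Z^\omega$ that we know of is the
case $\lambda=\aleph_1$ of Theorem \ref{main}, due to Kolman and Shelah.

\begin{theorem}\cite{KS}
There are $2^{\aleph_1}$ pairwise almost disjoint non-free pure subgroups of
$\Z^\omega$ of cardinality $\aleph_1$.
\end{theorem}

We take from \cite{KS} the idea of separating groups by attaching almost disjoint
sets of primes to the nodes of a tree. There are two obstacles to going further.
First, in an almost disjoint family of subgroups of $\Z^\omega$, all but at most
$2^{\aleph_1}$ members must be $\aleph_2$-free. Second, the binary tree of height
$\lambda$ may have more nodes than there are sets of primes. For the first, we use
Shelah's method of building almost free groups from families of countable sets
\cite{Sh85}, and an argument in the manner of Magidor and Shelah \cite{MS}, who
proved that all regular uncountable cardinals below $\aleph_{\omega^2}$ are
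incompact. For the second, we produce $2^\lambda$ functions from a finite product of
stationary sets into $\cont$, any two of which differ almost everywhere. When
$\lambda=\aleph_n$, this amounts to iterating the tree argument $n$ times; the main
work is in passing singular cardinals.

Unexplained notation is that of \cite{EM}, \cite{F} and \cite{J}. We write
$\cf[\nu]^\kappa$ for the least size of a family of subsets of $\nu$ of cardinality
$\leq\kappa$ which is cofinal under inclusion. For $\cf\nu\leq\kappa<\nu$, the
cardinal $\pp_\kappa(\nu)$ is the supremum of the cofinalities of $\prod a/U$, where
$a$ is a set of at most $\kappa$ regular cardinals cofinal in $\nu$, and $U$ is an
ultrafilter on $a$ containing no bounded set. The functions
$\theta\mapsto\sup(Y\cap\theta)$, for $Y$ in a cofinal family, show that
\begin{equation}\label{bound}
\cf\Big(\prod_{j<\kappa}\theta_j/U\Big)\leq\cf[\nu]^\kappa
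\tag{$*$}
\end{equation}
whenever $U$-almost all $\theta_j$ are regular cardinals in $(\kappa,\nu)$. In
particular, $\pp_\kappa(\nu)\leq\cf[\nu]^\kappa$. Two functions on a regular cardinal
are \emph{eventually different} if they agree only on a bounded set. For functions
on $\omega$, $<^*$ is eventual domination.

A \emph{transversal} of an indexed family of sets is an injective choice function.
Call a family $\langle s_x:x\in I\rangle$ of countable sets \emph{thin} if it has a
countable-to-one choice function, or equivalently if
$\langle s_x\times\omega:x\in I\rangle$ has a transversal. A subset of $I$ is thin if
the corresponding subfamily is. Subsets and finite unions of thin sets are thin.

We rely on two groups of results of Shelah.

\begin{theorem}\cite{Sh75,Sh85}\label{npt}
An uncountable cardinal $\lambda$ is incompact if and only if there is a family of
$\lambda$ countable sets with no transversal, all of whose subfamilies of smaller
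cardinality have transversals. Both conditions fail when $\lambda$ is singular.
\end{theorem}

\begin{theorem}\label{pcf}\leavevmode
\begin{itemize}
\item[(i)] \cite[II.2.3(2)]{CA} If $\kappa<\nu<\nu'\leq\pp_\kappa(\nu)$, and $\nu$
and $\nu'$ have cofinality at most $\kappa$, then
$\pp_\kappa(\nu')\leq\pp_\kappa(\nu)$.
\item[(ii)] \cite[II.5.4]{CA} Let $\aleph_0<\kappa<\chi$ be cardinals. There is a
family of at most
$$\chi+\sup\{\pp_\kappa(\nu):\cf\nu\leq\kappa<\nu\leq\chi\}$$
subsets of $\chi$, each of cardinality $\leq\kappa$, such that every subset of $\chi$
of cardinality $\leq\kappa$ is covered by countably many of them.
\item[(iii)] (See \cite[2.15 and 2.19]{AM}.) Let $\sigma$ and $\tau>\sigma^{++}$ be
regular and uncountable, and let $\langle g_i:i<\tau\rangle$ be $<^*$-increasing in
a product of $\omega$ regular cardinals. Suppose that each $i<\tau$ of cofinality
$\sigma^{++}$ has a club $D\subseteq i$ with $\sup_{j\in D}g_j<^*g_i$. Then there is
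a $<^*$-upper bound $h$ such that $\cf h(n)\geq\sigma$ for all $n$, and every
$g<^*h$ satisfies $g<^*g_i$ for some $i$.
\end{itemize}
\end{theorem}

Say that a singular cardinal $\kappa$ is \emph{rising} if $2^\nu<2^{<\kappa}$ for all
$\nu<\kappa$. The first lemma is essentially Shelah's \cite[3.4]{Sh96} (see also
\cite[\S2]{CS}); we derive the form that we need.

\begin{lemma}\label{tree}
Let $\kappa<\cont$ be rising, and let $\chi<2^{<\kappa}$. Then for some regular
$\theta<\kappa$ there are $\chi$ pairwise eventually different functions from
$\theta$ to $\kappa$.
\end{lemma}

\begin{proof}
Use induction on $\kappa$. If the rising cardinals are unbounded in $\kappa$, apply
the induction hypothesis to a rising $\kappa'<\kappa$ with $2^{<\kappa'}>\chi$.
Otherwise let an infinite $\kappa_0<\kappa$ bound the rising cardinals below
$\kappa$. We may assume that $\chi\geq2^{\kappa_0}$, so $\chi>\kappa$.

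Let $S$ be the class of cardinals $\nu$ with $\cf\nu<\kappa<\nu$. We first find
$\chi_1$ with $\chi\leq\chi_1<2^{<\kappa}$ such that $\pp_\kappa(\nu)\leq\chi_1$
whenever $\nu\in S$ and $\nu\leq\chi_1$. If $\chi$ itself does not work, take the
least $\nu\in S$ with $\pp_\kappa(\nu)>\chi$, so $\nu\leq\chi$, and put
$\chi_1=\pp_\kappa(\nu)$. By Theorem \ref{pcf}(i), for $\nu'\in S$ we have
$\pp_\kappa(\nu')<\nu$ if $\nu'<\nu$, and $\pp_\kappa(\nu')\leq\chi_1$ if
$\nu\leq\nu'\leq\chi_1$. Apply Theorem \ref{pcf}(ii) to $\cf\nu$ cardinals cofinal in
$\nu$. This gives $\nu$ sets of cardinality $\leq\kappa$ such that each subset of
$\nu$ of cardinality $\leq\kappa$ is covered by $\cf\nu$ of them. Hence
$$\chi_1\leq\cf[\nu]^\kappa\leq\nu^{\cf\nu}<2^{<\kappa},$$
the last inequality holding because $\nu<2^{<\kappa}$, $\cf\nu<\kappa$ and $\kappa$
is rising.

Let $\theta$ be least with $2^\theta>\chi_1$. Then $\kappa_0<\theta<\kappa$ and
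$2^{<\theta}\leq\chi_1$. If $\theta$ were singular, it would not be rising, and the
Bukovsk\'y-Hechler theorem would give $2^\theta=2^{<\theta}$. So $\theta$ is regular
and uncountable. The tree ${}^{\theta>}2$ has at most $\chi_1$ nodes. By Theorem
\ref{pcf}(ii), there are at most $\chi_1$ sets of nodes, each of cardinality
$\leq\kappa$, such that every $\eta\in{}^\theta2$ has cofinally many initial segments
in one of them. One such set $Y$ serves for more than $\chi_1$ many $\eta$. For these
$\eta$, the functions $\alpha\mapsto\eta|\alpha$ are eventually different, and their
values lie in the downward closure of $Y$, which has cardinality $\leq\kappa$.
\end{proof}

The second lemma is a variant of the incompactness argument of \cite{MS}.

\begin{lemma}\label{ladder}
Let $\theta$ be an uncountable successor cardinal which is less than
$\aleph_{\omega^2}$ or has a non-reflecting stationary subset. Then there are a
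regular $\rho<\theta$, a stationary $E\subseteq\theta$, and for $\delta\in E$ an
increasing cofinal map $\ell_\delta:\rho\to\delta$ and a non-empty countable set
$v_\delta\subseteq\delta$, such that every non-stationary $N\subseteq E$ is
\emph{small} in the following sense: there are $\xi_\delta<\rho$ and
$b_\delta\in v_\delta$ $(\delta\in N)$ such that, for each $\xi<\rho$, the map
$\delta\mapsto(b_\delta,\ell_\delta(\xi))$ is countable-to-one on
$\{\delta\in N:\xi_\delta\leq\xi\}$.
\end{lemma}

\begin{proof}
We first find $\rho$, a stationary set $E$ of ordinals of cofinality $\rho$, and sets
$v_\delta$ such that
\begin{itemize}
\item[$(\dagger)$] every limit $\beta<\theta$ has a club $D$ for which
$\langle v_\delta:\delta\in E\cap D\rangle$ is thin.
\end{itemize}
Given a non-reflecting stationary set, shrink it to a stationary set $E$ of limit
ordinals of one cofinality. Put $v_\delta=\{0\}$, and choose $D$ disjoint from $E$.
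This covers the case $\theta=\rho^+$ with $\rho$ regular, since there the set of
ordinals of cofinality $\rho$ does not reflect.

In the remaining case, $\theta=\kappa^+$ with $\kappa=\nu^{+\omega}$ for some infinite
$\nu$. Put $\rho=\nu^{+3}$ and $E=\{\delta:\kappa<\delta<\theta,\ \cf\delta=\rho\}$.
Choose a $<^*$-increasing sequence $\langle f_\alpha:\alpha<\theta\rangle$ in
$\prod_n\nu^{+n+1}$ such that each limit $\alpha$ has a club $D_\alpha$ with
$\sup_{\gamma\in D_\alpha}f_\gamma<^*f_\alpha$. This is possible because we can take
$|D_\alpha|<\kappa$. Let $v_\delta$ be the range of $f_\delta$.

If $\cf\beta\leq\rho$, then $\beta$ has a club disjoint from $E$. Suppose that
$\tau=\cf\beta>\rho$; then $\tau=\sigma^{+3}$ for a regular uncountable $\sigma$. Let
$\langle\beta_i:i<\tau\rangle$ enumerate a club of $\beta$, put $g_i=f_{\beta_i}$, and
take $h$ from Theorem \ref{pcf}(iii).

We check that $\cf h(n)=\tau$ for all large $n$. If not, there is an infinite
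$X\subseteq\omega$ on which $\cf h(n)$ either exceeds $\tau$ or has a constant value
$\tau'\in\{\sigma,\sigma^+,\sigma^{++}\}$. In the first case, the function
$n\mapsto\sup\{g_i(n):i<\tau,\ g_i(n)<h(n)\}$ is below $h$ on $X$, and no $g_i$
dominates it there. In the second case, since $\tau'$ is uncountable, there are
$\tau'$ functions cofinal in $\prod_{n\in X}h(n)$; a single $g_i$ dominates them all
on $X$, although $g_i<^*h$. Both cases are impossible.

After changing finitely many values of $h$, we may therefore choose increasing
continuous sequences $\langle h_i(n):i<\tau\rangle$ cofinal in $h(n)$. Let $C$ be the
club of limit $i<\tau$ such that for every $j<i$ there is $j'<i$ with $h_j<^*g_{j'}$
and $g_j<^*h_{j'}$. Suppose that $i\in C$ and $\beta_i\in E$, and let $i'$ be the next
element of $C$. Then $g_i<^*h_{i'}$, and $h_j<^*g_i$ for all $j<i$. As
$\cf i=\rho>\omega$, cofinally many of the latter inequalities hold from the same
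point on. So for some $n_i$,
$$h_i(n_i)\leq g_i(n_i)<h_{i'}(n_i).$$
The map $i\mapsto(n_i,g_i(n_i))$ is injective, so $\beta_i\mapsto g_i(n_i)$ is
countable-to-one. Thus $D=\{\beta_i:i\in C\}$ witnesses $(\dagger)$.

Now choose the maps $\ell_\delta$ arbitrarily. Singletons are small, subsets and
finite unions of small sets are small, and $N$ is small if
$\langle v_\delta:\delta\in N\rangle$ is thin. Moreover, suppose that $D$ is a club of
a limit ordinal $\beta\leq\theta$, that $N\subseteq(E\cap\beta)\setminus D$, and that
$N\cap\gamma$ is small for all $\gamma<\beta$. Then $N$ is small. Indeed, each
$\delta\in N$ lies between consecutive elements $\gamma<\gamma'$ of $D\cup\{0\}$. Use
the witnesses for $N\cap\gamma'$, and increase $\xi_\delta$ so that
$\ell_\delta(\xi_\delta)>\gamma$; then for $\xi\geq\xi_\delta$ the value
$\ell_\delta(\xi)$ determines $\gamma$ and $\gamma'$. By $(\dagger)$ and induction,
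$E\cap\beta$ is small for all $\beta<\theta$. The case $\beta=\theta$ now shows that
non-stationary subsets of $E$ are small.
\end{proof}

The third lemma adapts the analysis of counterexamples in \cite{Sh85} to forcing
names. (Compactness after adding supercompactly many Cohen reals goes back to
Ben-David \cite{BD}.)

\begin{lemma}\label{ccc}
Suppose that $\lambda$ is incompact in some ccc forcing extension, possibly the
trivial one. Then the ground model has a family of $\lambda$ countable sets which is
not thin, but all of whose subfamilies of smaller cardinality are thin. In
particular, $\lambda$ is incompact in the ground model.
\end{lemma}

\begin{proof}
Working below a suitable condition, let $\langle\dot s_i:i<\lambda\rangle$ name a
family of countable subsets of $\lambda$ as in Theorem \ref{npt}. Choose countable
sets $S_i\subseteq\lambda$ such that $\dot s_i\subseteq S_i$ is forced. For
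$B,J\subseteq\lambda$ in the ground model, say that $B$ \emph{blocks} $J$ if some
condition forces that $\langle\dot s_i\setminus B:i\in J\rangle$ has no transversal.
We prove the following by induction on $|J|$.
\begin{itemize}
\item[$(\ddagger)$] If $B$ blocks $J$, then there are pairwise disjoint countable sets
$J_x\subseteq J$ and countable sets $t_x$ $(x\in X)$ such that $t_x$ blocks $J_x$, and
$\langle t_x\setminus B:x\in X\rangle$ is not thin.
\end{itemize}
If $J$ is countable, take a single $x$, with $J_x=J$ and
$t_x=B\cap\bigcup_{i\in J}S_i$; here $t_x\setminus B$ is empty. Let $\theta=|J|$ be
uncountable. We may assume that $B$ blocks no subset of $J$ of smaller cardinality.
Every subset of $J$ of smaller cardinality in the extension is covered by such a
subset in the ground model. So Theorem \ref{npt}, applied in the extension, shows
that $\theta$ is regular.

Take a $\theta$-filtration $\langle J^\alpha:\alpha<\theta\rangle$ of $J$ with
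$J^0=\emptyset$, and put $B^\alpha=B\cup\bigcup_{i\in J^\alpha}S_i$. Let $E$ be the set
of $\alpha$ such that $B^\alpha$ blocks $J^{\beta(\alpha)}\setminus J^\alpha$ for some
$\beta(\alpha)\in(\alpha,\theta)$. Then $0\notin E$, and $E$ is stationary. For
otherwise take a club containing $0$ and missing $E$. For consecutive members
$\alpha<\alpha'$ of this club, it is forced that the sets indexed by
$J^{\alpha'}\setminus J^\alpha$ have a transversal into $B^{\alpha'}\setminus B^\alpha$.
These transversals fit together, although $B$ blocks $J$.

Intersecting $E$ with a club, assume that it consists of limit ordinals and that the
intervals $[\alpha,\beta(\alpha))$ for $\alpha\in E$ are disjoint. Apply the induction
hypothesis to $B^\alpha$ and $J^{\beta(\alpha)}\setminus J^\alpha$, obtaining an index
set $X_\alpha$, and let $X$ be the disjoint union of the $X_\alpha$. Suppose that $T$ is
a countable-to-one choice function for $\langle t_x\setminus B:x\in X\rangle$. Each
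$X_\alpha$ contains some $x_\alpha$ with $T(x_\alpha)\in B^\alpha\setminus B$. By Fodor's
lemma, $\theta$ of the $x_\alpha$ are sent into a single set $B^\gamma\setminus B$. This
set has cardinality less than $\theta$, a contradiction. So $(\ddagger)$ holds.

Apply $(\ddagger)$ with $B=\emptyset$ and $J=\lambda$. The $J_x$ are non-empty, so
$|X|\leq\lambda$. Let $Y\subseteq X$ with $|Y|<\lambda$, and let $\dot T$ name a
transversal for the sets indexed by $\bigcup_{x\in Y}J_x$. Since $t_x$ blocks $J_x$,
for each $x\in Y$ there are $i_x\in J_x$, $b_x\in t_x$ and a condition $q_x$ forcing
$\dot T(i_x)=b_x$. If $x\neq x'$ and $b_x=b_{x'}$, then $q_x$ and $q_{x'}$ are
incompatible. By the ccc, $x\mapsto b_x$ is countable-to-one. So
$\langle t_x:x\in X\rangle$ is as required. The last assertion follows by applying
Theorem \ref{npt} to the sets $t_x\times\omega$.
\end{proof}

The last lemma is algebraic. For a set $P$ of primes, let $R_P$ be the subgroup of
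$\Q$ generated by $1$ and all $1/p$ with $p\in P$. If $\mathcal P$ is a collection of
sets of primes, call $H$ a \emph{$\mathcal P$-group} if there is a homomorphism with
free kernel from $H$ into a direct sum of groups $R_P$ with $P\in\mathcal P$. Every
$\mathcal P$-group is torsion-free, and its subgroups are $\mathcal P$-groups.

\begin{lemma}\label{types}
Suppose that $P\cap P'$ is finite for all $P\in\mathcal P_1$ and $P'\in\mathcal P_2$.
If $H$ is both a $\mathcal P_1$-group and a $\mathcal P_2$-group, then $H$ is free.
\end{lemma}

\begin{proof}
Let $\varphi_1,\varphi_2$ be the homomorphisms and $K_1,K_2$ their kernels. If
$U\leq H$ has finite rank, then $\varphi_1(U)$ lies in a finite subsum
$R=R_{P_1}\oplus\dots\oplus R_{P_k}$. The group $U_1=U\cap\varphi_1^{-1}(\Z^k)$ is
finitely generated, and $U/U_1$ embeds in $R/\Z^k$. So $U/U_1$ is a torsion group
whose $p$-components are finite, and vanish for $p\notin P_1\cup\dots\cup P_k$. Define
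$U_2$ in the same way. By the hypothesis, $U/(U_1+U_2)$ is finite, so $U$ is finitely
generated. Pontryagin's criterion now proves the lemma for countable $H$.

In general, fix bases of $K_1$ and $K_2$. Call $L\leq H$ \emph{good} if, for $l=1,2$,
the group $L\cap K_l$ is generated by part of the basis of $K_l$, and $\varphi_l(L)$ is
the intersection of $\varphi_l(H)$ with the subsum indexed by the support of
$\varphi_l(L)$. Factoring out this subsum gives a homomorphism on $H/L$ with the free
kernel $(L+K_l)/L\cong K_l/(L\cap K_l)$. So $H/L$ is a $\mathcal P_l$-group for $l=1,2$,
and its countable subgroups are free.

The zero subgroup is good, and so is the union of a chain of good subgroups. Suppose
that $L$ is good, $L\leq M\leq H$, and $M/L$ is countable. Then $M\cap K_l$ involves
only countably many basis elements outside $L$. Also the support of $\varphi_l(M)$ has
only countably many new indices, so the part of $\varphi_l(H)$ on this support is
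countable modulo $\varphi_l(L)$. Closing off in $\omega$ steps, we get a good
$L'\geq M$ with $L'/L$ countable. Hence $H$ is the union of a continuous chain of good
subgroups, starting from $0$, whose successive quotients are countable and therefore
free. So $H$ is free.
\end{proof}

\vskip 10pt
\noindent We are ready for the proof of Theorem \ref{main}.

\begin{proof}
We shall first find a family $\langle s_x:x\in I\rangle$ of countable sets and functions
$F_\alpha:I\to\cont$ $(\alpha<2^\lambda)$ such that:
\begin{itemize}
\item[$(*)_1$] $|I|=\lambda$, $I$ is not thin, and every subset of $I$ of cardinality
less than $\lambda$ is thin;
\item[$(*)_2$] $\{x\in I:F_\alpha(x)=F_\beta(x)\}$ is thin whenever $\alpha\neq\beta$.
\end{itemize}
In case (c), Lemma \ref{ccc} gives $(*)_1$ with $I=\lambda$. The functions
$x\mapsto\eta|x$ $(\eta\in{}^\lambda2)$ take their values in a set of cardinality
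$\cont$, and they satisfy $(*)_2$.

Assume (a) or (b). Then every regular uncountable $\theta\leq\lambda$ is a successor
cardinal to which Lemma \ref{ladder} applies, and
\begin{itemize}
\item[$(*)_3$] $\cf[\kappa]^{\cf\kappa}\leq\lambda$ for every singular $\kappa<\lambda$.
\end{itemize}
In case (a), $(*)_3$ holds because $\cf\kappa=\omega$. In case (b) we use two standard
consequences of Jensen's covering theorem (see \cite{J}): if $\kappa$ is singular, then
$\cf[\kappa]^{\cf\kappa}=\kappa^+$, and $\square_\kappa$ holds, so that $\kappa^+$ has a
non-reflecting stationary subset.

For each regular uncountable $\theta\leq\lambda$, fix $\rho(\theta)$, $E_\theta$,
$\ell^\theta_\delta$ and $v^\theta_\delta$ as in Lemma \ref{ladder}. For a finite set
$w$ of such cardinals, let $I_w=\prod_{\theta\in w}E_\theta$. We define the \emph{null}
subsets of $I_w$ by recursion. The only null subset of the singleton $I_\emptyset$ is
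$\emptyset$. If $\theta=\max w$ and $w'=w\setminus\{\theta\}$, identify $I_w$ with
$E_\theta\times I_{w'}$. Then $N\subseteq I_w$ is null if the section
$N_\delta=\{u:(\delta,u)\in N\}$ is null for all $\delta\in E_\theta$ outside a
non-stationary set.

Subsets of null sets are null, and so are sets of cardinality less than $\max w$. If
$w\subseteq w^*$, then the preimage of a null set under the projection
$I_{w^*}\to I_w$ is null, by induction on $|w^*|$. Call $w$ \emph{closed} if
$\rho(\theta)\in w\cup\{\omega\}$ for all $\theta\in w$. Since $\rho(\theta)<\theta$, every
finite $w$ is contained in a finite closed set, and deleting the maximum of a closed
set leaves a closed set.

\claim{1} If $w$ is closed, then there are countable sets $s_x$ $(x\in I_w)$ such that
every null set is thin, but $I_w$ is not.

\claimproof{1} Use induction on $|w|$. For $w=\emptyset$, take $s_x=\emptyset$.
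Otherwise let $\theta=\max w$ and $\rho=\rho(\theta)$, and let
$\langle t_u:u\in I_{w'}\rangle$ be given for $w'=w\setminus\{\theta\}$. Put $r(u)=\omega$
if $\rho=\omega$, and $r(u)=\{u(\rho)\}$ if $\rho\in w'$. In both cases $r(u)$ is a
countable subset of $\rho$. Let $s_{(\delta,u)}$ be the tagged disjoint union
$$\big(\{\delta\}\times t_u\big)\ \sqcup\
\big(v^\theta_\delta\times\ell^\theta_\delta[r(u)]\times\{u\}\big).$$

Suppose that $T$ is a countable-to-one choice function on $I_w$. Since $I_{w'}$ is not
thin, for each $\delta\in E_\theta$ there is $u_\delta$ such that $T(\delta,u_\delta)$ lies
in the second part, and hence in $\delta\times\delta\times I_{w'}$. As $|I_{w'}|<\theta$,
Fodor's lemma makes $T(\delta,u_\delta)$ constant on a stationary set, a contradiction.

A set all of whose sections are null is thin: choose from the first parts, using the
induction hypothesis. Let $N$ be any null set. Then
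$M=\{\delta:N_\delta\text{ is not null}\}$ is non-stationary, so it is small, with
witnesses $\xi_\delta$ and $b_\delta$. Put
$$N^*=\{(\delta,u):\delta\in M,\ r(u)\not\subseteq\xi_\delta\}.$$
For $\delta\in M$, the set $\{u:r(u)\subseteq\xi_\delta\}$ is empty or is the preimage of
a bounded subset of $E_\rho$, so it is null. Thus all sections of $N\setminus N^*$ are
null, and $N\setminus N^*$ is thin. For $(\delta,u)\in N^*$, choose
$(b_\delta,\ell^\theta_\delta(\xi),u)$, where $\xi=\min(r(u)\setminus\xi_\delta)$. This
value determines $u$. It leaves countably many possibilities for $\xi\in r(u)$, and for
each of them countably many possibilities for $\delta$. So $N^*$ is thin, and hence so
is $N$.

\claim{2} Let $w$ be closed and $\theta\in w\cup\{\omega\}$. There are countable sets
$a(x)\subseteq\theta$ $(x\in I_w)$ such that, whenever $\alpha_0<\theta$ and the sets
$N^\alpha\subseteq I_w$ $(\alpha_0\leq\alpha<\theta)$ are null, the set
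$$N=\{x\in I_w:x\in N^\alpha\text{ for all }\alpha\in a(x)\setminus\alpha_0\}$$
is null.

\claimproof{2} If $\theta=\omega$, take $a(x)=\omega$. Otherwise use induction on $|w|$.
Let $\tau=\max w$ and $w'=w\setminus\{\tau\}$.

If $\theta<\tau$, take the sets $a'(u)$ given for $w'$ and $\theta$, and put
$a(\delta,u)=a'(u)$. For $\delta$ outside a non-stationary subset of $\tau$, all the
sections $N^\alpha_\delta$ are null, and then $N_\delta$ is null.

If $\theta=\tau$, take the sets $a'(u)$ given for $w'$ and $\rho(\theta)$, and put
$a(\delta,u)=\ell^\theta_\delta[a'(u)]$. By diagonal intersection, for
$\delta\in E_\theta$ outside a non-stationary set we have $\delta>\alpha_0$, and
$N^\alpha_\delta$ is null whenever $\alpha_0\leq\alpha<\delta$. For such a $\delta$, choose
$\xi_0$ with $\ell^\theta_\delta(\xi_0)\geq\alpha_0$. The induction hypothesis, applied to
the sets $N_\delta^{\ell^\theta_\delta(\xi)}$ $(\xi_0\leq\xi<\rho(\theta))$, shows that
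$N_\delta$ is null. This proves Claim 2.

\vskip 10pt
Call a cardinal $\chi$ \emph{coded} if, for some closed $w$, there are $\chi$ functions
from $I_w$ to $\cont$, any two of which agree only on a null set. Composing with a
projection, we may always enlarge $w$.

\claim{3} $2^\kappa$ is coded for every infinite cardinal $\kappa\leq\lambda$.

\claimproof{3} We begin with a stepping-up rule.
\begin{itemize}
\item[$(*)_4$] If $\chi$ is coded, $\theta\leq\lambda$ is an infinite regular cardinal, and
there are $\chi'$ pairwise eventually different functions from $\theta$ to $\chi$, then
$\chi'$ is coded.
\end{itemize}
To see this, let $F_\zeta:I_w\to\cont$ $(\zeta<\chi)$ witness that $\chi$ is coded, with
$\theta\in w\cup\{\omega\}$, and take the sets $a(x)$ from Claim 2. For
$g:\theta\to\chi$, put
$$F_g(x)=\langle F_{g(\alpha)}(x):\alpha\in a(x)\rangle.$$
For each $x$ there are at most $\cont^{\aleph_0}=\cont$ possible values, so we may regard
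$F_g$ as a function into $\cont$. If $g$ and $g'$ differ from $\alpha_0$ on, apply Claim 2
to the sets $N^\alpha$ on which $F_{g(\alpha)}$ and $F_{g'(\alpha)}$ agree. It shows that
$F_g$ and $F_{g'}$ agree only on a null set.

Now use induction on $\kappa$. Constant functions show that $2^{\aleph_0}$ is coded. For
uncountable $\kappa$, let $\sigma=\cf\kappa$, and let $\langle\kappa_j:j<\sigma\rangle$ be
an increasing sequence of infinite ordinals cofinal in $\kappa$. The functions
$j\mapsto\eta|\kappa_j$ $(\eta\in{}^\kappa2)$ are eventually different. If
$2^{|\kappa_j|}$ is eventually constant, then its final value is coded by the induction
hypothesis, and $(*)_4$ applies.

Otherwise $\kappa$ is a limit cardinal, so it is singular and rising, and
$\kappa<\lambda\leq\cont$. For each $j<\sigma$, Lemma \ref{tree} gives a regular
$\theta_j<\kappa$ and pairwise eventually different functions
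$h^j_t:\theta_j\to\kappa$ $(t\in{}^{\kappa_j}2)$. Since
$2^{|\kappa_j|}\leq\kappa^{\theta_j}=2^{\theta_j}$, we have $\theta_j>\sigma$ for all large
$j$. Let $U$ be an ultrafilter on $\sigma$ containing the final segments, and let
$\langle d_\alpha:\alpha<\tau\rangle$ be increasing and cofinal in $\prod_j\theta_j/U$,
with $\tau$ regular. By \eqref{bound} and $(*)_3$, $\tau\leq\lambda$. For
$\eta\in{}^\kappa2$ and $\alpha<\tau$, put
$$g_\eta(\alpha)=\langle h^j_{\eta|\kappa_j}(d_\alpha(j)):j<\sigma\rangle
\in{}^\sigma\kappa.$$
Let $\eta\neq\eta'$. For all large $j$, the functions $h^j_{\eta|\kappa_j}$ and
$h^j_{\eta'|\kappa_j}$ differ from some point $d(j)<\theta_j$ on. For all large $\alpha$,
we have $d_\alpha(j)\geq d(j)$ for $U$-almost all $j$, and therefore
$g_\eta(\alpha)\neq g_{\eta'}(\alpha)$. So there are $2^\kappa$ eventually different
functions from $\tau$ into a set of cardinality $\kappa^\sigma=2^\sigma$. As $2^\sigma$ is
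coded by the induction hypothesis, $(*)_4$ completes the proof of Claim 3.

\vskip 10pt
Take a closed $w$ with $\lambda\in w$ witnessing that $2^\lambda$ is coded. By Claim 1,
$(*)_1$ and $(*)_2$ hold with $I=I_w$. From here on, cases (a), (b) and (c) are treated
together.

Let $P_{x,\zeta}$ $(x\in I,\ \zeta<\cont)$ be infinite sets of primes with pairwise finite
intersections. Put $S=\bigcup_{x\in I}s_x$, and write each $s_x$ as the union of a
non-decreasing sequence of finite sets $s_{x,p}$ indexed by the primes. Fix
$\alpha<2^\lambda$ and write $P_x=P_{x,F_\alpha(x)}$. In the $\Q$-vector space with basis
$y_x$ $(x\in I)$ and $e_{b,p}$ ($b\in S$, $p$ prime), put
$$z_{x,p}=\frac1p\Big(y_x+\sum_{b\in s_{x,p}}e_{b,p}\Big)\qquad(x\in I,\ p\in P_x).$$
Call $(J,B)$ \emph{admissible} if $J\subseteq I$ and
$\bigcup_{x\in J}s_x\subseteq B\subseteq S$. For such a pair, let $A_\alpha(J,B)$ be
generated by the $e_{b,p}$ with $b\in B$, and the $y_x$ and $z_{x,p}$ with $x\in J$. Put
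$A_\alpha=A_\alpha(I,S)$. It has cardinality $\lambda$.

Every element of $A_\alpha$ has the form
\begin{equation}\label{normal}
m+\sum k_{x,p}z_{x,p}\qquad(0\leq k_{x,p}<p),\tag{$**$}
\end{equation}
where $m$ is an integer combination of basis vectors. If its $y_x$-coordinate is $0$,
then $\sum_pk_{x,p}/p$ is an integer, so $k_{x,p}=0$ for all $p$. It follows that
$A_\alpha(J,B)$ is the intersection of $A_\alpha$ with the rational span of
$A_\alpha(J,B)$. Hence, if $(J',B')$ is a larger admissible pair, then
$A_\alpha(J',B')/A_\alpha(J,B)$ is the group obtained by the same construction from
$J'\setminus J$, $B'\setminus B$ and the sets $s_{x,p}\setminus B$.

\claim{4} $A_\alpha(J,S)$ is free whenever $J$ is thin, and $A_\alpha$ is not free.

\claimproof{4} First, any countable group obtained by this construction from
\emph{non-empty} sets $s_x$ is free. Indeed, let $Y$ be a finite set of basis vectors,
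and consider an element \eqref{normal} in the rational span of $Y$. Then $k_{x,p}=0$
unless $y_x\in Y$. All but finitely many primes $p$ have the following properties: no
$e_{b,p}$ lies in $Y$; $p\in P_x$ for at most one $x$ with $y_x\in Y$; and
$s_{x,p}\neq\emptyset$ whenever $y_x\in Y$. If $p$ is such a prime, $y_x\in Y$, $p\in P_x$
and $b\in s_{x,p}$, then the $e_{b,p}$-coordinate is $0$ and is congruent to $k_{x,p}/p$
modulo $\Z$. So $k_{x,p}=0$. Thus the elements in the span of $Y$ have bounded
denominators and form a finitely generated group, and Pontryagin's criterion applies.

Let $T$ be a countable-to-one choice function on $J$. Write $S$ as the union of a
continuous chain of sets $B_i$, with $B_0=\emptyset$ and $B_{i+1}\setminus B_i$ countable,
such that $T(x)\in B_i$ implies $s_x\subseteq B_i$. Put $J_i=T^{-1}(B_i)$. The set
$J_{i+1}\setminus J_i$ is countable, and for each of its members $x$ we have
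$T(x)\in s_x\setminus B_i$. By the previous paragraph, all successive quotients of the
chain $A_\alpha(J_i,B_i)$ are free. So its union $A_\alpha(J,S)$ is free.

Suppose that $A_\alpha$ is free, and fix a basis. By closing off, we find a continuous
chain of admissible pairs $(J_i,B_i)$ with countable differences, starting from
$(\emptyset,\emptyset)$ and with union $(I,S)$, such that each $A_\alpha(J_i,B_i)$ is
generated by part of this basis. Let $x\in J_{i+1}\setminus J_i$. If $s_x\subseteq B_i$,
then $y_x$ gives a non-zero element of the free group $A_\alpha/A_\alpha(J_i,B_i)$
divisible by every prime in $P_x$, which is impossible. So we can choose
$T(x)\in s_x\cap(B_{i+1}\setminus B_i)$. This $T$ is countable-to-one, contradicting
$(*)_1$. Claim 4 is proved.

\claim{5} There is a pure subgroup $G_\alpha$ of $\Z^\omega$ containing $\Z_\omega$ with
$G_\alpha/\Z_\omega\cong A_\alpha$. It is not free, and (1.1) holds.

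\claimproof{5} By Claim 4 and $(*)_1$, $A_\alpha$ is $\lambda$-free. In particular it is
reduced, so it is pure in its $\Z$-adic completion. This completion is the product
over the primes $p$ of the completions of free $p$-adic modules of ranks
$\dim(A_\alpha/pA_\alpha)\leq\cont$. By Balcerzyk's theorem (\cite{Bal}; see
\cite[\S42]{F}), $\Z^\omega/\Z_\omega$ is the direct sum of a divisible group and the
corresponding product with all ranks equal to $\cont$. So $A_\alpha$ embeds as a pure
subgroup of the torsion-free group $\Z^\omega/\Z_\omega$. Its preimage $G_\alpha$ is pure
in $\Z^\omega$ and has cardinality $\lambda$.

A subgroup of $G_\alpha$ of smaller cardinality has a free subgroup with free quotient,
so it is free. If $G_\alpha$ were free, $\Z_\omega$ would lie in a countable direct
summand. Then $A_\alpha$ would be the direct sum of a countable group and a free group,
and being $\aleph_1$-free it would be free. This contradicts Claim 4.

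\claim{6} (1.2) holds.

\claimproof{6} Let $\alpha\neq\beta$, and let $N=\{x:F_\alpha(x)=F_\beta(x)\}$. By
$(*)_2$ and Claim 4, $A_\alpha(N,S)$ is free. So the composite
$$G_\alpha\longrightarrow A_\alpha\longrightarrow A_\alpha/A_\alpha(N,S)\cong
\bigoplus_{x\in I\setminus N}R_{P_{x,F_\alpha(x)}}$$
has free kernel, and $G_\alpha$ is a $\mathcal P_1$-group for
$\mathcal P_1=\{P_{x,F_\alpha(x)}:x\notin N\}$. Similarly $G_\beta$ is a
$\mathcal P_2$-group for $\mathcal P_2=\{P_{x,F_\beta(x)}:x\notin N\}$. Each member of
$\mathcal P_1$ has finite intersection with each member of $\mathcal P_2$. By Lemma
\ref{types}, any group which embeds in both $G_\alpha$ and $G_\beta$ is free. This proves
Claim 6 and the theorem.
\end{proof}

\vskip 10pt
\noindent It remains to prove Theorem \ref{sharp}.

\begin{proof}
Since $\Z^\omega$ is $\aleph_1$-free, each of its non-free subgroups contains an almost
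free non-free group: take a non-free subgroup of least cardinality. Two almost disjoint
groups cannot contain the same one.

(2.1) Let $\lambda=\aleph_{\omega^2+1}$. From infinitely many supercompact cardinals,
Magidor and Shelah \cite{MS} construct a model of GCH in which $\lambda$ is not
incompact. Add $\lambda$ Cohen reals. Then $\cont=\lambda=\lambda^{<\lambda}$, and by Lemma
\ref{ccc}, $\lambda$ is still not incompact. So every non-free subgroup of $\Z^\omega$
contains a non-free group of cardinality less than $\lambda$, and $\Z^\omega$ has only
$\lambda$ subgroups of such cardinalities.

(2.2) Start in $L$ with a weakly compact cardinal $\theta$. Put $\lambda=\theta^+$ and
$\nu=\theta^{+\theta}$, so $\cf\nu=\theta$, and add $\nu$ Cohen reals. In the extension,
$\cont=\nu=\nu^{<\theta}$ and $2^\lambda\geq\nu^\theta>\nu$. Weakly compact cardinals are
not incompact \cite[Chapter IV]{EM}, so by Lemma \ref{ccc}, $\theta$ is not incompact in
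the extension. In $L$, $\lambda$ has a non-reflecting stationary set of ordinals of
cofinality $\omega$. The set keeps these properties in the extension, so $\lambda$ is
incompact there \cite[Chapter VII]{EM}.

Suppose that there are $\nu^+$ pairwise almost disjoint non-free subgroups of
$\Z^\omega$ of cardinality $\leq\lambda$. Shrinking them, and discarding at most
$\nu^{<\theta}=\nu$ of them, we may assume that all are almost free of cardinality
$\lambda$. For each such $G$, fix a $\lambda$-filtration
$\langle G^\delta:\delta<\lambda\rangle$. For stationarily many $\delta$, the quotient
$G/G^\delta$ is not $\lambda$-free \cite[IV.1.7]{EM}. As $\theta$ is not incompact, this
quotient then has a non-free subgroup of cardinality less than $\theta$. For these
$\delta$, choose $K\leq G$ with $|K|<\theta$ such that $K/(K\cap G^\delta)$ is not free,
and put $f_G(\delta)=(K,K\cap G^\delta)$.

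For distinct members $G$ and $H$ of the family, $G\cap H$ is free. Hence
$(G\cap H)/(G^\delta\cap H^\delta)$ is free for a club of $\delta$. If
$f_G(\delta)=f_H(\delta)$, this quotient contains a copy of the non-free group
$K/(K\cap G^\delta)$. So $f_G$ and $f_H$ agree only on a non-stationary set. Identify the
possible values with ordinals below $\nu$. Since $\cf\nu<\lambda$, each $f_G$ is bounded
in $\nu$ on a stationary set. Thus for some cardinal $\chi$ with
$\lambda^+\leq\chi<\nu$, there are functions $f_\alpha$ $(\alpha<\nu^+)$ from stationary
subsets of $\lambda$ into $\chi$, any two agreeing only on a non-stationary set.

We refute this by the method of Baumgartner \cite{Bau}. Fix names for the $f_\alpha$ and
a condition $q$ forcing these properties. By the ccc, we can choose in $L$ clubs
$C_{\alpha\beta}\subseteq\lambda$ such that $q$ forces that $f_\alpha$ and $f_\beta$ agree
nowhere on $C_{\alpha\beta}$. In $L$ there are at most $\chi$ clubs of $\lambda$, and
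$(2^\chi)^+<\nu$. The Erd\H os-Rado theorem gives a set $W$ of $\chi^+$ indices and a club
$C$ with $C_{\alpha\beta}=C$ for all $\alpha<\beta$ in $W$. In an extension containing $q$
in its generic filter, the graphs of the $f_\alpha$ $(\alpha\in W)$ meet $C\times\chi$ in
$\chi^+$ disjoint non-empty sets. But $|C\times\chi|=\chi$, a contradiction.
\end{proof}

\begin{corollary}
Let $\aleph_1\leq\kappa\leq\cont$, and suppose that $\kappa\leq\aleph_\omega$ or that $L$
has no inaccessible cardinal. Then the largest size of a family of pairwise almost
disjoint non-free pure subgroups of $\Z^\omega$ of cardinality $\kappa$ is:
\begin{itemize}
\item[1.] $2^\kappa$, if $\kappa$ is regular;
\item[2.] $2^{<\kappa}$, if $\kappa$ is singular.
\end{itemize}
\end{corollary}

\begin{proof}
Every regular uncountable $\lambda\leq\kappa$ satisfies (a) or (b) of Theorem
\ref{main}, which settles the regular case. Let $\kappa$ be singular. By Theorem
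\ref{npt}, each member of such a family contains a non-free group of smaller
cardinality, and $\Z^\omega$ has at most $2^{<\kappa}$ subgroups of cardinality less than
$\kappa$. To attain this bound, carry out the construction for all regular uncountable
$\lambda<\kappa$, using disjoint parts of a single almost disjoint family of sets of
primes. Add a free summand of rank $\kappa$ to each $A_\alpha$ before embedding it in
$\Z^\omega/\Z_\omega$. The proofs of Claims 5 and 6 show that the resulting pure subgroups
of cardinality $\kappa$ are non-free, and that those belonging to the same $\lambda$ are
almost disjoint. For different values of $\lambda$, use the proof of Claim 6 with
$N=\emptyset$.
\end{proof}

\vskip 10pt
\noindent\textbf{Remark}: The hypothesis $\cf[\lambda]^{\aleph_0}=\lambda$ in (a) was used
only to obtain $(*)_3$ at rising cardinals, so it can be omitted if there are none below
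$\lambda$. We do not know whether it can always be omitted. The first case left open is
$\lambda=\aleph_{\omega+1}<\cf[\aleph_\omega]^{\aleph_0}$ with $\aleph_\omega$ rising.

\begin{thebibliography}{99}

\bibitem{AM} U. Abraham and M. Magidor, \emph{Cardinal arithmetic}, in: Handbook of Set
Theory, Springer, 2010, 1149--1227.

\bibitem{Bal} S. Balcerzyk, \emph{On factor groups of some subgroups of a complete direct
sum of infinite cyclic groups}, Bull. Acad. Polon. Sci. \textbf{7} (1959), 141--142.

\bibitem{Bau} J. E. Baumgartner, \emph{Almost-disjoint sets, the dense set problem and the
partition calculus}, Ann. Math. Logic \textbf{9} (1976), 401--439.

\bibitem{BD} S. Ben-David, \emph{On Shelah's compactness of cardinals}, Israel J. Math.
\textbf{31} (1978), 34--56.

\bibitem{CS} A. Chernikov and S. Shelah, \emph{On the number of Dedekind cuts and
two-cardinal models of dependent theories}, arXiv:1308.3099.

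\bibitem{EM} P. C. Eklof and A. H. Mekler, \emph{Almost Free Modules: Set-theoretic
Methods}, revised edition, North-Holland, 2002.

\bibitem{EMS} P. C. Eklof, A. H. Mekler and S. Shelah, \emph{Almost disjoint abelian
groups}, Israel J. Math. \textbf{49} (1984), 34--54.

\bibitem{F} L. Fuchs, \emph{Infinite Abelian Groups}, Vols. I and II, Academic Press, 1970
and 1973.

\bibitem{J} T. Jech, \emph{Set Theory}, third edition, Springer, 2003.

\bibitem{KS} O. Kolman and S. Shelah, \emph{Almost disjoint pure subgroups of the
Baer-Specker group}, arXiv:math/0102057.

\bibitem{MS} M. Magidor and S. Shelah, \emph{When does almost free imply free? (For groups,
transversals, etc.)}, J. Amer. Math. Soc. \textbf{7} (1994), 769--830.

\bibitem{Sh75} S. Shelah, \emph{A compactness theorem for singular cardinals, free
algebras, Whitehead problem and transversals}, Israel J. Math. \textbf{21} (1975),
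319--349.

\bibitem{Sh85} S. Shelah, \emph{Incompactness in regular cardinals}, Notre Dame J. Formal
Logic \textbf{26} (1985), 195--228.

\bibitem{CA} S. Shelah, \emph{Cardinal Arithmetic}, Oxford Logic Guides 29, Oxford
University Press, 1994.

\bibitem{Sh96} S. Shelah, \emph{Further cardinal arithmetic}, Israel J. Math. \textbf{95}
(1996), 61--114.

\end{thebibliography}

\end{document}
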